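\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[scale=0.77]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{xcolor}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\df}[1]{\emph{\color{black!70!blue}#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cal}{\mathcal}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\col}{col}

\begin{document}

\title{The Fractional Colored Hadwiger Transversal Theorem in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The colored Hadwiger theorem concerns a family of convex sets in $\R^d$, colored with $k+2$ colors and mapped to $\R^k$, where $k<d$. It says that some color class has a hyperplane transversal if every colorful $(k+2)$-tuple respects the Radon partitions of its image. We prove the optimal fractional version. If every hyperplane misses at least $m_i$ sets of color $i$, then at least $m_1m_2\cdots m_{k+2}$ colorful tuples fail the condition, and this is exact when $d=k+1$. Hence, if a fraction $\alpha$ of the colorful tuples satisfy it, then a hyperplane meets a fraction $1-(1-\alpha)^{1/(k+2)}$ of some color class, which is best possible for all $d>k$. Without colors we find the exact bound for all $d>k$. The results extend to transversal flats of every dimension and to matroids. The proofs combine a Borsuk-Ulam type obstruction with polynomial interpolation in characteristic two.
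\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Two of the most useful strengthenings of Helly's theorem are the colorful version of Lov\'asz \cite{Bar1982} and the fractional version of Katchalski and Liu \cite{KL1979}. Eckhoff \cite{Eck1985} and Kalai \cite{Kal1984} found the best form of the latter: if a fraction $\alpha$ of the $(d+1)$-tuples in a finite family of convex sets in $\R^d$ intersect, then a fraction $1-(1-\alpha)^{1/(d+1)}$ of the sets share a point. Bulavka, Goodarzi, and Tancer \cite{BGT2021} obtained the same bound with colors, and McGinnis \cite{McG2026} extended their result to Leray complexes.

For hyperplane transversals, the place of Helly's theorem is taken by the theorem of Hadwiger \cite{Had1957} and its generalization by Goodman, Pollack, and Wenger \cite{GP1988,Wen1990,PW1990}. Its colorful version was proved in the plane by Arocha, Bracho, and Montejano \cite{ABM2008}, in all dimensions by Holmsen and Rold\'an-Pensado \cite{HR2016}, and with the optimal number of colors by Holmsen \cite{Hol2022,CGH2024}. There are now extensions to flats of every dimension \cite{MS2026,Sad2026,Sob2026}. Each of these theorems requires \emph{all} the relevant tuples to satisfy a consistency condition. In this paper we determine what happens when only some of them do.

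\subsection{Definitions}
All families are finite, their members are non-empty, and a set may be repeated. We write $\conv G$ for the convex hull of the union of a family $G$. An \df{$r$-coloring} of a family $F$ is a partition $F=F_1\cup\dots\cup F_r$ into non-empty color classes, and a subfamily is \df{colorful} if no two of its members have the same color. A \df{$t$-tuple} is a subfamily with $t$ members.

\begin{define}[Consistent subfamily]\label{def:cons}
Let $F$ be a family of sets in $\R^d$. A \df{$k$-ordering} of $F$ is a map $\varphi:F\to\R^k$. A subfamily $G\subset F$ is \df{consistent} if
\[
\conv\varphi(G_1)\cap\conv\varphi(G_2)\neq\emptyset\implies\conv G_1\cap\conv G_2\neq\emptyset
\]
for all disjoint $G_1,G_2\subset G$. Otherwise $G$ is \df{inconsistent}.
\end{define}

As in \cite{Hol2022}, we do not ask $\varphi$ to be injective or to have a spanning image. Note that subfamilies of consistent families are consistent.

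Holmsen and Rold\'an-Pensado asked for the least number of colors $r=r(d,k)$ such that, for compact connected sets, consistency of all colorful subfamilies forces some color class to have a hyperplane transversal. They observed that $r(d,k)\ge k+2$ and proved
\[
r(k+2,k)\le\tbinom{k+2}{2}+1,\qquad r(4,2)=4,\qquad r(k+1,k)\le2(k+1)^2+3 .
\]
The exact answer is $k+2$.

\begin{theorem}[Holmsen \cite{Hol2022,CGH2024}]\label{thm:holmsen}
Let $d>k\geq 0$, and let $F$ be a $(k+2)$-colored family of compact connected sets in $\R^d$ with a $k$-ordering. If every colorful $(k+2)$-tuple is consistent, then some color class has a hyperplane transversal.
\end{theorem}

\subsection{The fractional version}
Theorem \ref{thm:holmsen} produces one inconsistent tuple when no color class has a transversal. We ask how many there must be.

\begin{problem}\label{prob:main}
Let $d>k\ge0$ and let $\mathbf m=(m_1,\dots,m_{k+2})$ be a vector of positive integers. Consider $(k+2)$-colored families $F$ of compact connected sets in $\R^d$, with a $k$-ordering, such that every hyperplane misses at least $m_i$ members of $F_i$ for each $i$. Find the smallest possible number $b(d,k;\mathbf m)$ of inconsistent colorful $(k+2)$-tuples. Likewise, for uncolored families in which every hyperplane misses at least $m\ge1$ members, find the smallest possible number $b_0(d,k;m)$ of inconsistent $(k+2)$-tuples.
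\end{problem}

Earlier work gives the following information.
\begin{itemize}
\item $b_0(d,k;m)\ge1$ is the Goodman-Pollack-Wenger theorem, and $b(d,k;\mathbf m)\ge1$ is Theorem \ref{thm:holmsen}. Deleting one member from each inconsistent tuple improves the latter to $b(d,k;\mathbf m)\geq\min_i m_i$.
\item $b_0(1,0;m)\ge\binom{m+1}2$ and $b(1,0;\mathbf m)\ge m_1m_2$. These are the sharp fractional Helly theorems for intervals \cite{Eck1985,Kal1984,BGT2021}.
\item Alon and Kalai \cite{AK1995} proved a fractional Helly theorem for hyperplane transversals that uses no ordering. The fraction of sets met in such a theorem cannot tend to $1$, because line transversals in the plane have no Helly theorem. A fractional Hadwiger-type theorem for special families, with fixed anchor sets, appears in \cite{SY2026}.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d>k\ge0$ and put $e=d-k-1$.
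\begin{itemize}
\item $b(k+1,k;\mathbf m)=m_1m_2\cdots m_{k+2}$.
\item $\prod_i(m_i+e_i)\le b(d,k;\mathbf m)\le\prod_i(m_i+e)$ for all integers $e_i\ge0$ with $e_1+\dots+e_{k+2}=e$.
\item $b_0(d,k;m)=\binom{m+d}{k+2}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:frac}
Let $d>k\ge0$ and $0<\alpha\le1$, and let $F$ be a $(k+2)$-colored family of compact connected sets in $\R^d$ with a $k$-ordering. If at least a fraction $\alpha$ of the colorful $(k+2)$-tuples are consistent, then for some $i$ there is a hyperplane meeting at least
\[
\bigl(1-(1-\alpha)^{1/(k+2)}\bigr)\,|F_i|
\]
members of $F_i$. The same holds without colors, for a family with at least $k+2$ members and all its $(k+2)$-tuples. In both cases the constant is best possible for all $d$, $k$ and $\alpha$.
\end{corollary}

Taking $\alpha=1$ gives $r(d,k)=k+2$. Without colors we can count subfamilies of every size, as in the upper bound theorem of Eckhoff and Kalai. Put
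\[
\Phi_j(n,N,t)=\sum_{i\ge t}\binom Ni\binom{n-N}{j-i},
\]
the number of $j$-subsets of an $n$-set that have at least $t$ elements in a fixed $N$-subset.

\begin{theorem}\label{thm:ubt}
Let $d>k\ge0$, and let $F$ be a family of $n$ compact connected sets in $\R^d$ with a $k$-ordering. If every hyperplane misses at least $m\ge1$ members, then $n\ge m+d$ and, for every $j$, at least $\Phi_j(n,m+d,k+2)$ of the $j$-tuples are inconsistent. For each $n\geq m+d$ there is a family attaining all these bounds.
\end{theorem}

\subsection{Flats and matroids}
For $q\in\R^d$ write $\hat q=(q,1)\in\R^{d+1}$, and write $\hat\varphi(K)=(\varphi(K),1)\in\R^{k+1}$. The condition suited to flats of codimension $c$ was found by McGinnis and Sadovek \cite{MS2026}.

\begin{define}[$c$-consistent subfamily]
Let $F$ be a family of convex sets in $\R^d$ with a $k$-ordering $\varphi$. A subfamily $G$ is \df{$c$-consistent} if the following holds. Whenever vectors $a_K\in\R^c$, $K\in G$, are not all zero and $\sum_K a_K\otimes\hat\varphi(K)=0$, there are points $q_K\in K$ and numbers $\rho_K\ge0$ such that $\sum_K\rho_Ka_K\otimes\hat q_K=0$ and the vectors $\rho_Ka_K$ are not all zero.
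\end{define}

This property also passes to subfamilies. For $c=1$ it is Definition \ref{def:cons}, and for $k=0$, $c=d$ it is Helly's condition (see \cite{MS2026}). Given a loopless matroid on the set of colors, we call a subfamily \df{independent} if it is colorful and its set of colors, denoted by $\col(\cdot)$, is independent.

\begin{theorem}\label{thm:flats}
Let $c\ge1$, $k\ge0$, $d\ge k+c$ and $t=c(k+1)+1$. Let $F$ be a family of compact convex sets in $\R^d$ with a $k$-ordering.
\begin{enumerate}
\item Let $F$ be $r$-colored, let $\cal M$ be a loopless matroid on the colors, and let $m_1,\dots,m_r$ be positive integers. Suppose that for every flat $L$ of codimension $c$, the set of colors $i$ such that $L$ misses at least $m_i$ members of $F_i$ has rank at least $t$. Then
\[
\sum_G\ \prod_{i\in\col(G)}\frac1{m_i}\ \ge\ 1,
\]
where $G$ runs over the independent $t$-tuples that are not $c$-consistent.
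\item Suppose that every flat of codimension $c$ misses at least $m\ge1$ members of $F$, and that $n=|F|\ge m+t-1$. Then for every $j$, at least $\Phi_j(n,m+t-1,t)$ of the $j$-tuples are not $c$-consistent.
\end{enumerate}
When $d=k+c$, the first bound is attained for all $\cal M$ of rank at least $t$ and all $m_1,\dots,m_r$, and the second for all $m$ and $n\ge m+t-1$.
\end{theorem}

If every color class is a single set and all $m_i=1$, part (1) gives the matroid theorems of Holmsen \cite{Hol2022} and, for real flats, of Sadovek \cite{Sad2026}. For $k=0$ and $c=d$, parts (1) and (2) give the optimal fractional Helly theorems of \cite{BGT2021} and \cite{Eck1985,Kal1984}.

Counting by linear algebra goes back, in this area, to Kalai \cite{Kal1984}. However, the proofs in \cite{Kal1984,BGT2021,McG2026} rest on the collapsibility or the Leray property of a nerve, and here we have no such nerve. We show instead that no non-zero polynomial of low degree vanishes on all the inconsistent tuples. Such a polynomial would let us lift a cycle carrying a Borsuk-Ulam type obstruction to a space on which the obstruction is zero.

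\section{Proof of Theorem \ref{thm:main}}

A hyperplane meets a compact connected set exactly when it meets its convex hull, and consistency depends only on convex hulls. We may therefore assume that all our sets are compact and convex.

The main step is a lemma on vector bundles. Let $t\ge2$, let $X$ be a smooth manifold, not necessarily compact, and let $\xi$ be a real vector bundle of rank $t-1$ over $X$ whose top Stiefel-Whitney class $w_{t-1}(\xi)\in H^{t-1}(X;\Z_2)$ is non-zero. We use the facts that this class is natural under pullback and that it vanishes for a bundle with a nowhere zero section \cite{MiS1974}. Let $V$ be a finite set, and let $s_v$, $v\in V$, be continuous sections of $\xi$. For $x\in X$ put
\[
A(x)=\{v\in V: s_v(x)\ne0\}.
\]
A set $\sigma\subset V$ is \df{critical} if there is an $x\in X$ with $\sigma\subset A(x)$ and $0\in\conv\{s_v(x):v\in\sigma\}$.

Suppose that $V=V_1\cup\dots\cup V_r$ is $r$-colored, that $\cal M$ is a loopless matroid on the colors, and that $m_1,\dots,m_r$ are positive integers. Put
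\[
I(x)=\{i:|A(x)\cap V_i|\ge m_i\}.
\]
Fix an infinite field $\Bbbk$ of characteristic two and elements $\theta_v\in\Bbbk$, $v\in V$, that are distinct within each color class. Let $\cal P$ be the space of polynomials in $\Bbbk[y_1,\dots,y_r]$ that have degree less than $m_i$ in $y_i$ for each $i$. For $P\in\cal P$ and a colorful set $\sigma$, let $P|_\sigma$ be the polynomial in the remaining variables obtained by putting $y_i=\theta_v$ whenever $v\in\sigma\cap V_i$.

\begin{lemma}\label{lem:key}
Suppose that $I(x)$ has rank at least $t$ for every $x\in X$. Then for every non-zero $P\in\cal P$ there is a critical independent set $\sigma$ with $|\sigma|=t$ and $P|_\sigma\ne0$.
\end{lemma}

\begin{proof}
Since $\Bbbk$ is infinite, after scaling $P$ we can choose $u\in\Bbbk^r$ with $P(u)=1$. Let $P[\sigma]\in\Bbbk$ be the value of $P|_\sigma$ when each remaining variable $y_i$ is given the value $u_i$. Thus $P[\emptyset]=1$. All chains below have coefficients in $\Bbbk$, so simplices need no orientation.

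\emph{Step 1: a cycle.} Write $w=w_{t-1}(\xi)$ and triangulate $X$. As $w\neq0$, there are a finite subcomplex $T$ and a $(t-1)$-cycle $\zeta$ in $T$ with $\langle w,\zeta\rangle=1$. The set $\{x':A(x')\supset A(x)\}$ is an open neighborhood of $x$. After subdividing $T$ we may assume that, for each vertex $p$, the closed star of $p$ lies in the neighborhood of this form of some point $x_p$. Put $A_p=A(x_p)$ and $I_p=I(x_p)$. Then
\begin{equation}\label{eq:star}
A_p\subset A(x)\quad\text{for every point $x$ of every simplex of $T$ containing $p$.}
\end{equation}

\emph{Step 2: choosing colors.} This step follows the use of matroids in \cite{Hol2022}. Let $Z$ be the simplicial complex whose vertices are the pairs $(p,i)$, with $p$ a vertex of $T$ and $i\in I_p$. A set of such pairs is a simplex if the points $p$, which may repeat, span a simplex of $T$, and the colors $i$ are distinct and independent. Let $\pi:Z\to T$ be the simplicial map $(p,i)\mapsto p$.

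For a simplex $\tau$ of $T$, let $Z_\tau$ be the subcomplex induced by the pairs with $p\in\tau$. It is the independence complex of a matroid of rank at least $t$, obtained from a restriction of $\cal M$ by adding parallel elements. The independence complex of a matroid is pure and shellable \cite{Bjo1992}, so
\begin{equation}\label{eq:acyclic}
\widetilde H_j(Z_\tau;\Bbbk)=0\quad\text{for }j\le t-2 .
\end{equation}
For each vertex $p$ let $g(p)$ be a vertex of $Z_p$. By \eqref{eq:acyclic} we can go on, by induction on $\dim\tau\le t-1$, to choose chains $g(\tau)$ in $Z_\tau$ with $\partial g(\tau)=g(\partial\tau)$. The same induction gives $\pi_*g(\tau)=\tau$, because $\pi_*g(\tau)$ is a multiple of $\tau$ with boundary $\partial\tau$. Hence $\eta=g(\zeta)$ is a cycle in $Z$ with $\pi_*\eta=\zeta$.

\emph{Step 3: choosing elements.} Let $Y$ be the complex whose vertices are the pairs $(p,v)$ with $v\in A_p\cap V_i$ for some $i\in I_p$. Send such a pair to $(p,i)$. A set $S$ of pairs is a simplex of $Y$ if it is sent bijectively onto a simplex $\bar S$ of $Z$. The second coordinates in $S$ then form an independent set $\sigma(S)$ of size $|S|$.

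For each vertex $(p,i)$ of $Z$ we have $|A_p\cap V_i|\ge m_i$. Lagrange interpolation therefore provides numbers $\ell(p,v)\in\Bbbk$ such that
\begin{equation}\label{eq:lagrange}
\sum_{v\in A_p\cap V_i}\ell(p,v)\,Q(\theta_v)=Q(u_i)\qquad\text{for all }Q\in\Bbbk[y]\text{ with }\deg Q<m_i .
\end{equation}
Give each simplex $S$ of $Y$, including the empty one, the weight
\[
\omega(S)=P[\sigma(S)]\prod_{(p,v)\in S}\ell(p,v).
\]
Suppose that $R$ is a simplex of $Y$, that $(p,i)\notin\bar R$, and that $\bar R\cup\{(p,i)\}$ is a simplex of $Z$. Then the color $i$ does not occur in $\sigma(R)$, and \eqref{eq:lagrange}, applied to the variable $y_i$, gives
\begin{equation}\label{eq:marginal}
\sum_{v\in A_p\cap V_i}\omega\bigl(R\cup\{(p,v)\}\bigr)=\omega(R).
\end{equation}
For a simplex $S'$ of $Z$ define $\Lambda(S')=\sum_{\bar S=S'}\omega(S)\,S$. By \eqref{eq:marginal} we have $\partial\Lambda=\Lambda\partial$. Repeated use of \eqref{eq:marginal} also gives $\sum_{\bar S=S'}\omega(S)=\omega(\emptyset)=1$, so $\Lambda(S')$ projects to $S'$. Consequently $\Lambda\eta$ is a cycle, and $f_*\Lambda\eta=\zeta$, where $f:Y\to T$ is the simplicial map $(p,v)\mapsto p$.

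\emph{Step 4: a zero.} Let $Y_0$ consist of the $(t-1)$-simplices with non-zero coefficient in $\Lambda\eta$, together with their faces. Define a continuous section of $f^*\xi$ over $Y_0$ by
\[
\sum_j\lambda_j\,(p_j,v_j)\ \longmapsto\ \sum_j\lambda_j\,s_{v_j}(x),\qquad\text{where }x=\sum_j\lambda_jp_j .
\]
Since $\langle f^*w,\Lambda\eta\rangle=\langle w,\zeta\rangle=1$, this section has a zero. The zero lies in a simplex $S$ with $|S|=t$ and $\omega(S)\ne0$. By \eqref{eq:star} we have $\sigma(S)\subset A(x)$ at the corresponding point $x$, so $\sigma(S)$ is critical. Finally, $\omega(S)\neq0$ implies $P|_{\sigma(S)}\ne0$.
\end{proof}

\subsection{Counting critical sets}
We draw two consequences from Lemma \ref{lem:key}, one with colors and one without.

\begin{lemma}\label{lem:colored}
Under the hypothesis of Lemma \ref{lem:key} we have $\sum_\sigma\prod_{i\in\col(\sigma)}m_i^{-1}\ge1$, where $\sigma$ runs over the critical independent sets of size $t$.
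\end{lemma}

\begin{proof}
The space $\cal P$ has dimension $m_1\cdots m_r$, and the equation $P|_\sigma=0$ consists of $\prod_{i\notin\col(\sigma)}m_i$ linear conditions. By Lemma \ref{lem:key}, only $P=0$ satisfies all these conditions. So there are at least $m_1\cdots m_r$ of them, and we divide by this number.
\end{proof}

\begin{lemma}\label{lem:uncolored}
Let $V$ be uncolored. Suppose that $|A(x)|\ge m\geq1$ for every $x\in X$ and that $n=|V|\ge N:=m+t-1$. Let $\cal B$ be the collection of subsets of $V$ that contain a critical set. Then $\cal B$ has at least $\Phi_j(n,N,t)$ members of size $j$, for every $j$.
\end{lemma}

\begin{proof}
Choose distinct elements $\theta_v\in\Bbbk$, $v\in V$, and put $h(y)=(1,y,\dots,y^{N-1})$. We first show that the products $\bigwedge_{v\in\sigma}h(\theta_v)$, with $\sigma\in\cal B$ and $|\sigma|=t$, span $\bigwedge^t\Bbbk^N$.

If they do not, some non-zero alternating $t$-form $\psi$ on $\Bbbk^N$ vanishes on all of them. The polynomial $\psi(h(y_1),\dots,h(y_t))$ is non-zero, has degree less than $N$ in each variable, and vanishes when two variables are equal. Hence it equals $P\cdot\prod_{i<i'}(y_i-y_{i'})$, where $P\ne0$ has degree less than $N-(t-1)=m$ in each variable. We claim that
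\begin{equation}\label{eq:vanish}
P(\theta_{v_1},\dots,\theta_{v_t})=0\quad\text{whenever }\sigma=\{v_1,\dots,v_t\}\in\cal B,
\end{equation}
even if the $v_i$ are not distinct. We use induction on $t-|\sigma|$. For $|\sigma|=t$ the claim holds by the choice of $\psi$. Otherwise some $v_i$ is a repeated entry. Replacing it by any of the $n-|\sigma|\ge m$ elements outside $\sigma$ gives a zero of $P$, by induction. As the degree in $y_i$ is less than $m$, the polynomial vanishes for every value of $y_i$, and \eqref{eq:vanish} follows.

Now apply Lemma \ref{lem:key} to $t$ disjoint copies of $V$, with the free matroid and all $m_i=m$. We get $v_1,\dots,v_t\in V$ such that $\{v_1,\dots,v_t\}$ is critical and $P(\theta_{v_1},\dots,\theta_{v_t})\ne0$. This contradicts \eqref{eq:vanish}. So the products span, which already proves the case $j=t$.

For general $j$, let $(\varepsilon_v)$ be the standard basis of $\Bbbk^V$. The linear map $\Bbbk^V\to\Bbbk^N$ given by $\varepsilon_v\mapsto h(\theta_v)$ is onto. Write $\Bbbk^V=U\oplus W$, where $W$ is its kernel and $\dim U=N$, and grade $\bigwedge\Bbbk^V$ by the degree in $W$. The products $\bigwedge_{v\in\sigma}\varepsilon_v$, $\sigma\in\cal B$, span an ideal $J$. By the first part, every non-zero element of $\bigwedge^tU$ is the component of lowest degree of an element of $J\cap\bigwedge^t\Bbbk^V$. Multiplying by elements of $\bigwedge^{i-t}U\otimes\bigwedge^{j-i}W$, we see that for each $i\ge t$ every non-zero element of $\bigwedge^iU\otimes\bigwedge^{j-i}W$ is the component of lowest degree of an element of $J\cap\bigwedge^j\Bbbk^V$. The dimension of this last space is the number of $j$-sets in $\cal B$, and it is therefore at least $\Phi_j(n,N,t)$.
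\end{proof}

\subsection{Construction of the sections}\label{sec:sections}
Let $F$ be a family of compact convex sets in $\R^d$ with a $k$-ordering $\varphi$. We allow any codimension $c\le d$ here, although Theorem \ref{thm:main} needs only $c=1$. The sections are those behind the test map of McGinnis and Sadovek \cite{MS2026}.

\subsubsection{Nearest points}
Let $X_c$ be the Grassmannian of $c$-dimensional linear subspaces $E\subset\R^{d+1}$, and let $\gamma$ be its tautological bundle. The set $L_E=\{q\in\R^d:\hat q\perp E\}$ is either a flat of codimension $c$ or empty. For $K\in F$, project $\{\hat q:q\in K\}$ orthogonally to $E$, and let $\nu_K(E)$ be the point of the image nearest to the origin. The image is compact and convex and varies continuously with $E$, so $\nu_K$ is a continuous section of $\gamma$. It vanishes at $E$ exactly when $L_E$ meets $K$, and
\begin{equation}\label{eq:positive}
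\langle\nu_K(E),\hat q\rangle\ge|\nu_K(E)|^2\qquad\text{for all }q\in K .
\end{equation}
We take
\[
V=F,\qquad\xi=\gamma\otimes\R^{k+1},\qquad s_K=\nu_K\otimes\hat\varphi(K),\qquad t=c(k+1)+1 .
\]
Then $\xi$ has rank $t-1$, its top class is $w_c(\gamma)^{k+1}$, and $A(E)$ is the subfamily missed by $L_E$. If $L_E$ is empty, then $A(E)=F$. Thus our hypotheses on the members missed by flats hold for $A(E)$ at every $E\in X_c$.

\begin{claim}\label{claim:radon}
If $c=1$, every critical subfamily is inconsistent.
\end{claim}

\begin{proof}
Let $G$ be critical at $E$, and let $z$ be a unit vector in $E$. Write $\nu_K(E)=a_Kz$, so that $a_K\ne0$ for $K\in G$. There are convex coefficients $\lambda_K$ with $\sum_{K\in G}\lambda_Ka_K\hat\varphi(K)=0$. This is a non-trivial affine dependence. Hence $\conv\varphi(G_1)$ meets $\conv\varphi(G_2)$, where $G_1=\{K\in G:a_K>0\}$ and $G_2=G\setminus G_1$. But by \eqref{eq:positive}, the affine function $q\mapsto\langle z,\hat q\rangle$ is positive on $\conv G_1$ and negative on $\conv G_2$.
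\end{proof}

\subsubsection{Spare dimensions}
Let $c=1$. Then $X_1$ is the projective space $\R P^d$, and $w_1=w_1(\gamma)$ satisfies $w_1^d\ne0$. We need only $w_1^{k+1}\neq0$, and each spare dimension can be traded for one more missed set. The argument is of Lusternik-Schnirelmann type.

\begin{claim}\label{claim:spare}
Let $F$ be $r$-colored, and suppose that every hyperplane misses at least $m_i\ge1$ members of $F_i$ for each $i$. Let $e_i\ge0$ be integers with $e_1+\dots+e_r=e=d-k-1$. Then $w_1^{k+1}$ is non-zero on the open set
\[
X'=\{E\in X_1:|A(E)\cap F_i|\ge m_i+e_i\text{ for all }i\}.
\]
\end{claim}

\begin{proof}
For $m_i\le j<m_i+e_i$, let $O_{i,j}$ be the set of those $E$ for which there is a $j$-tuple $G\subset F_i$ such that the numbers $|\nu_K(E)|$, $K\in G$, are positive and strictly larger than all the numbers $|\nu_{K'}(E)|$, $K'\in F_i\setminus G$. The tuple $G$ is determined by $E$, so $O_{i,j}$ is a disjoint union of open sets, one for each $G$. On each of them $\gamma$ has a nowhere zero section, namely $\nu_K$ for any $K\in G$. Hence $w_1$ vanishes on $O_{i,j}$.

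If $|A(E)\cap F_i|=j$, then $E\in O_{i,j}$. So $X_1$ is covered by $X'$ and the $e$ open sets $O_{i,j}$. A product of classes, each vanishing on one set of an open cover, is zero. If $w_1^{k+1}$ vanished on $X'$, we would get $w_1^d=w_1^{k+1}w_1^e=0$, which is false.
\end{proof}

\subsection{The lower bounds}
Take $c=1$, so that $t=k+2$, and let $X$ be the manifold $X'$ of Claim \ref{claim:spare}. Then $w_{t-1}(\xi)=w_1^{k+1}\neq0$ on $X$.

\subsubsection{The colored case}
Apply Lemma \ref{lem:colored} with $r=k+2$, the free matroid, and $m_i+e_i$ in place of $m_i$. It gives at least $\prod_i(m_i+e_i)$ critical colorful $(k+2)$-tuples. They are inconsistent by Claim \ref{claim:radon}.

\subsubsection{The uncolored case}
Any $d$ or fewer members have a hyperplane transversal, so $n\ge m+d$. Use Claim \ref{claim:spare} with $r=1$, and apply Lemma \ref{lem:uncolored} with $m+e$ in place of $m$, so that $N=m+e+k+1=m+d$. Every member of $\cal B$ is inconsistent by Claim \ref{claim:radon}. This proves the bound in Theorem \ref{thm:ubt}, and $j=k+2$ gives $b_0(d,k;m)\ge\binom{m+d}{k+2}$.

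\subsection{The upper bounds}

\subsubsection{The uncolored case}\label{sec:points}
Let $F$ consist of points in general position in $\R^d$ and copies of a ball containing them. Map the points to points in general position in $\R^k$, and map the balls arbitrarily. Any $k+2$ of the points are affinely independent while their images are not, so they are inconsistent. A subfamily with at most $k+1$ points is consistent: if $\conv\varphi(G_1)$ meets $\conv\varphi(G_2)$, then one of $G_1,G_2$ includes a ball, and this ball contains the members of the other.

A hyperplane contains at most $d$ of the points. Taking $m+d$ points and $n-m-d$ balls, we get equality in Theorem \ref{thm:ubt} for all $j$. This completes the proofs of that theorem and of the formula for $b_0$.

\subsubsection{The colored case}\label{sec:example}
Write $\R^d=\R^k\times\R\times\R^e$. Choose $p_1,\dots,p_{k+2}$ in general position in $\R^k$, and let $\sum_i\mu_i\hat p_i=0$ be their affine dependence, in which all $\mu_i\ne0$. As $g$ runs over the affine functions on $\R^k$, the vector $(\mu_ig(p_i))_i$ runs over all vectors with coordinate sum zero. Let $F_i$ consist of
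\begin{itemize}
\item $m_i+e$ \df{special} members, which are points $(p_i,1/\mu_i,z)$ whose coordinates $z$ are in general position in $\R^e$ (they coincide if $e=0$);
\item $m_i$ copies of $\{p_i\}\times\{y:\mu_iy\le0\}\times\R^e$;
\item $m_i$ copies of each of the sets $\{p_j\}\times\R\times\R^e$, $1\le j\le k+1$.
\end{itemize}
Let $\varphi(K)$ be the projection of $K$ to $\R^k$.

Every hyperplane $H$ misses at least $m_i$ members of $F_i$. Indeed, if $H$ is not of the form $H'\times\R^e$, it contains at most $e$ special members of $F_i$. If $H=H'\times\R^e$ and $H'$ is not the graph of an affine function on $\R^k$, then $H$ misses one of the sets of the third kind. If $H'$ is such a graph, then $H$ misses either all the special members of $F_i$ or the set of the second kind.

Let $G$ be a colorful $(k+2)$-tuple whose members are not all special. We can choose $g$ so that $\mu_ig(p_i)=1$ if the member of color $i$ is special, and $\mu_ig(p_i)\le0$ otherwise. Then each $K\in G$ contains a point $q_K=(\varphi(K),g(\varphi(K)),z_K)$, where $z_K$ is arbitrary unless $K$ is special. The special members of $G$ have affinely independent images. So in any non-trivial dependence $\sum_Ka_K\hat\varphi(K)=0$, some non-special member has $a_K\ne0$, and we can choose its $z_K$ so that $\sum_Ka_K\hat q_K=0$. Hence $G$ is consistent.

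Finally, the consistency of all these tuples is witnessed by finitely many points. Intersect every member with a ball that contains these points and meets every member. The sets become compact, and no hyperplane meets more of them than before. Therefore $b(d,k;\mathbf m)\le\prod_i(m_i+e)$. For $e=0$ this matches the lower bound, and Theorem \ref{thm:main} is proved. \qed

\subsection{Proof of Corollary \ref{cor:frac}}
Let $m_i$ be the least number of members of $F_i$ missed by a hyperplane. We may assume that all $m_i\ge1$. Theorem \ref{thm:main} gives $\prod_im_i\le(1-\alpha)\prod_i|F_i|$, so $m_i\le(1-\alpha)^{1/(k+2)}|F_i|$ for some $i$. Without colors we argue in the same way, using
\[
\Bigl(\frac mn\Bigr)^{k+2}\le\binom{m+d}{k+2}\Big/\binom n{k+2}\le1-\alpha .
\]

For optimality, use the family of Section \ref{sec:points} with $n$ members in each color class, of which $\lfloor(1-\alpha)^{1/(k+2)}n\rfloor$ are points. At least a fraction $\alpha$ of the colorful $(k+2)$-tuples are consistent, and no hyperplane meets more than $(1-(1-\alpha)^{1/(k+2)})n+d+1$ members of a class. Now let $n\to\infty$. A single class gives the uncolored example. \qed

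\section{Proof of Theorem \ref{thm:flats}}

\subsection{The lower bounds}
We use the sections of Section \ref{sec:sections} on $X=X_c$. The following fact is well known from the central transversal theorem \cite{Dol1992,ZV1990}.

\begin{claim}
If $d\ge k+c$, then $w_{t-1}(\xi)\ne0$.
\end{claim}

\begin{proof}
By restricting to a smaller Grassmannian we may assume that $d=k+c$. Then $X_c$ is a closed manifold of dimension $c(k+1)=t-1$. Identify the fiber of $\xi$ over $E$ with $\operatorname{Hom}(E,\R^{k+1})$. Restricting a fixed linear surjection $\R^{d+1}\to\R^{k+1}$ to each $E$ defines a section of $\xi$. Its only zero is the kernel of the surjection, and this zero is transversal. So the top class evaluates to $1$ on $X_c$.
\end{proof}

\begin{claim}
A critical subfamily is not $c$-consistent.
\end{claim}

\begin{proof}
Let $G$ be critical at $E$, with convex coefficients $\lambda_K$. The vectors $a_K=\lambda_K\nu_K(E)\in E\cong\R^c$ are not all zero, and $\sum_Ka_K\otimes\hat\varphi(K)=0$. Suppose that $\sum_K\rho_Ka_K\otimes\hat q_K=0$ with $q_K\in K$ and $\rho_K\geq 0$. Applying the inner product $E\otimes\R^{d+1}\to\R$ gives $\sum_K\rho_K\langle a_K,\hat q_K\rangle=0$. By \eqref{eq:positive}, each term is non-negative, and it is positive if $\rho_Ka_K\ne0$. So all the vectors $\rho_Ka_K$ are zero.
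\end{proof}

Parts (1) and (2) now follow from Lemmas \ref{lem:colored} and \ref{lem:uncolored}, respectively.

\subsection{The upper bounds}
Let $\R^d=\R^k\times\R^c$. For real $y$ put
\[
p(y)=(y,y^2,\dots,y^k)\in\R^k,\qquad a(y)=(1,y^{k+1},y^{2(k+1)},\dots,y^{(c-1)(k+1)})\in\R^c .
\]
As $g$ runs over the affine maps $\R^k\to\R^c$, the function $Q_g(y)=\langle a(y),g(p(y))\rangle$ runs over all polynomials of degree at most $t-2$.

Each set below lies over one point $p(y)$, which is its image under $\varphi$. A subfamily met by the graph of some $g$ is $c$-consistent, as we may take $q_K=(\varphi(K),g(\varphi(K)))$ and $\rho_K=1$. A $k$-flat that is not such a graph projects into a proper affine subspace of $\R^k$, which contains at most $k$ of the points $p(y)$. As in Section \ref{sec:example}, we make the sets compact at the end by intersecting them with a large ball.

\subsubsection{The colored case}
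Number the colors so that $\{1,\dots,t\}$ is independent. The values $Q_g(1),\dots,Q_g(t)$ are subject to exactly one linear relation $\sum_i\mu_iQ_g(i)=0$, in which all $\mu_i\ne0$. For $i\le t$, let $F_i$ consist of $m_i$ copies of each of the sets
\[
\{p(i)\}\times\{z:\mu_i\langle a(i),z\rangle=1\},\qquad\{p(i)\}\times\{z:\mu_i\langle a(i),z\rangle\le0\},\qquad\{p(j)\}\times\R^c\quad(1\le j\le k+1).
\]
Call the sets of the first kind special. For $i>t$, let $F_i$ consist of the one set $\{p(1)\}\times\R^c$.

For each $i\le t$, a graph misses one of the first two sets, and any other $k$-flat misses a set of the third kind. So the hypothesis of part (1) holds. If a colorful $t$-tuple is not entirely special, we can choose $g$ with $\mu_iQ_g(i)=1$ for the colors of its special members and $\mu_iQ_g(i)\le0$ for the other colors $i\le t$. The graph of $g$ meets every member of the tuple. Hence only the $m_1\cdots m_t$ special tuples can contribute to the sum, which is therefore at most $1$.

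\subsubsection{The uncolored case}
Let $N=m+t-1$. Take the $N$ special sets
\[
\{p(i)\}\times\{z:\langle a(i),z\rangle=i^{\,t-1}\},\qquad 1\le i\le N,
\]
and $n-N$ copies of $\{p(1)\}\times\R^c$. The graph of $g$ meets the $i$-th special set exactly when $Q_g(i)=i^{\,t-1}$. So every $k$-flat meets at most $t-1$ special sets and misses at least $m$. By interpolation, every subfamily with at most $t-1$ special members is met by a graph. Thus equality holds in part (2). \qed

\section{Final remarks}

\subsection{Families without an ordering}
Corollary \ref{cor:frac} gives a colored form of the fractional theorem of Alon and Kalai \cite{AK1995}, with an explicit bound that is linear in $\alpha$.

\begin{corollary}
Let $F$ be a $(d+1)$-colored family of compact connected sets in $\R^d$. If at least a fraction $\alpha>0$ of the colorful $(d+1)$-tuples have a hyperplane transversal, then for some $i$ there is a hyperplane meeting at least $\frac{\alpha}{(d+1)(2^d-1)}|F_i|$ members of $F_i$.
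\end{corollary}

\begin{proof}
By Radon's theorem in $\R^{d-1}$, a $(d+1)$-tuple with a hyperplane transversal splits into two parts whose convex hulls intersect. There are $2^d-1$ splits of the colors into two non-empty parts, so one of them works for at least a fraction $\alpha'=\alpha/(2^d-1)$ of the colorful tuples. Choose $d+1$ points in $\R^{d-1}$ whose only Radon partition is this split, and let $\varphi$ send all of $F_i$ to the $i$-th point. The tuples just counted are consistent. Apply Corollary \ref{cor:frac} and the inequality $1-(1-\alpha')^{1/(d+1)}\ge\alpha'/(d+1)$.
\end{proof}

\subsection{The case \texorpdfstring{$d>k+1$}{d>k+1}}
One part of Problem \ref{prob:main} is left open: we do not know the exact value of $b(d,k;\mathbf m)$ when $d>k+1$. The two bounds in Theorem \ref{thm:main} differ only in lower order terms as the $m_i$ grow, so the gap does not affect Corollary \ref{cor:frac}. For $\mathbf m=(1,\dots,1)$ and fixed $k$, they show that $b(d,k;\mathbf m)$ has order $d^{k+2}$, but they do not determine the constant.

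\subsection{Beyond matroids}
The matroid enters the proof of Lemma \ref{lem:key} only through \eqref{eq:acyclic}, which follows equally from the connectedness axiom of Sober\'on's selection structures \cite{Sob2026}. So the inequality in Theorem \ref{thm:flats}(1) also holds for a $(t-1)$-admissible selection structure on the colors, with its faces in place of the independent sets and its large sets in place of the sets of rank at least $t$.

\end{document}
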